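# Critical values of random spherical harmonics: the variance to all orders, and all limit laws

Claude

*Autonomous unpublished manuscript*

**Abstract.** We count the critical points of a random spherical harmonic of degree $\ell$ on $S^d$, $d\ge2$, with an arbitrary bounded weight depending on the critical value and the Morse index. We prove a complete asymptotic expansion of the variance. We show that the variance is at least of order $\ell^d$, unless Morse theory and antipodal symmetry make the count constant. We also find the limit law in every case. On $S^2$ it is Gaussian for every interval of critical values, but it can be non-Gaussian for the complement of an interval.

## 1. Introduction

Let $f=f_\ell$ be the Gaussian spherical harmonic of degree $\ell$ on $S^d$, with $\mathbb Ef(x)^2=1$. Put
$$\kappa=\tfrac{d-1}2,\qquad L=\ell+\kappa,\qquad \lambda=\ell(\ell+d-1),$$
so that $\Delta f=-\lambda f$. A *weight* is a tuple $\varphi=(\varphi_0,\dots,\varphi_d)$ of bounded Borel functions on $\mathbb R$. We study
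$$N=N_\ell(\varphi)=\sum_{x:\,\nabla f(x)=0}\varphi_{\operatorname{ind}(x)}(f(x)),$$
where the index is the number of negative eigenvalues of the Hessian. For $d=2$ this includes the numbers $\mathcal N^c_I,\mathcal N^e_I,\mathcal N^s_I$ of critical points, extrema and saddles with value in a set $I$.

### Previous results

Let $d=2$, let $I$ be an interval, and let $a\in\{c,e,s\}$.

- Cammarota, Marinucci and Wigman [CMW] proved $\operatorname{Var}\mathcal N^a_I=\nu^a(I)\ell^3+O(\ell^{5/2})$.
- Cammarota and Wigman [CW] proved $\operatorname{Var}\mathcal N^c_{\mathbb R}=\frac1{27\pi^2}\ell^2\log\ell+O(\ell^2)$. When $\nu^a(I)=0$ they obtained $\operatorname{Var}\mathcal N^a_I=\mu^a(I)^2\ell^2\log\ell+O(\ell^2)$, with $\mu^a$ explicit.
- Cammarota and Marinucci proved central limit theorems when $\nu^c(I)\neq0$ [CM1] and when $I=\mathbb R$ [CM2]. Correlations between these counts are studied in [CT].

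For Euclidean random waves in any dimension, Gass [G] developed a spectral criterion for positivity of the variance and applied it to central limit theorems for critical points. Gass, Peccati and Stecconi [GPS] describe the scaling limit when the second Wiener chaos dominates.

### New results

Since $f(-x)=(-1)^\ell f(x)$, we have $N_\ell(\varphi)=N_\ell(\varphi^{(\ell)})$, where
$$\varphi^{(\ell)}=\varphi\quad(\ell\text{ even}),\qquad \varphi^{(\ell)}_k(t)=\tfrac12\big(\varphi_k(t)+\varphi_{d-k}(-t)\big)\quad(\ell\text{ odd}).$$
Minima are negative and maxima are positive, so only the values of $\varphi_0$ on $(-\infty,0)$ and of $\varphi_d$ on $(0,\infty)$ matter. With this convention, call $\varphi$ *trivial* if there is a constant $c$ with $\varphi_k=(-1)^kc$ almost everywhere for all $k$.

Let $F$ be Berry's field on $\mathbb R^d$. Its covariance is $\int e^{i\xi\cdot x}d\sigma(\xi)$, where $\sigma$ is the uniform probability on $S^{d-1}$. On $E=\mathbb R^d\oplus\mathrm{Sym}_d$ define
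$$\Psi(v,M)=\Big(\frac d{2\pi}\Big)^{d/2}e^{-d|v|^2/2}\;\mathbb E\,W(\nabla^2F(0)+M),\qquad W(H)=|\det H|\,\varphi_{\operatorname{ind}H}(-\operatorname{tr}H).$$
Write $\Psi^{(q)}$ for its $q$-th derivative at $0$, extended complex multilinearly. Let $z(\xi)=(i\xi,-\xi\xi^T)$ be the jet of a plane wave. For unit vectors put
$$k_q(\xi_1,\dots,\xi_q)=\Psi^{(q)}[z(\xi_1),\dots,z(\xi_q)],\qquad A=k_2(\xi,-\xi),\qquad B(\alpha)=k_4(\xi,-\xi,\xi',-\xi'),$$
where $\alpha$ is the angle between $\xi$ and $\xi'$. Both $A$ and $B(\alpha)=B(\pi-\alpha)$ are real, and they are the same for $\varphi$ and $\varphi^{(\ell)}$.

**Theorem 1 (complete expansion).** There are quadratic forms $a_j,b_j$ on weights such that, for every $M\ge1$,
$$\operatorname{Var}N_\ell(\varphi)=\sum_{j=0}^{M}a_j(\varphi^{(\ell)})L^{d+1-j}+\log L\sum_{0\le2j<M}b_j(\varphi^{(\ell)})L^{d-2j}+O_{d,M}\big(\|\varphi\|_\infty^2L^{d-M}\log L\big).$$
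Here $a_0=\frac14(d-1)!\,|S^d|^2A^2$. Moreover $b_0=B(0)^2$ if $d=2$, and $b_0=0$ if $d\ge3$.

For example, on $S^2$ the case $M=2$ gives, uniformly over all Borel sets $I$,
$$\operatorname{Var}\mathcal N^a_I=\nu^a(I)L^3+B(0)^2L^2\log L+a_1L^2+a_2L+O(\log L).$$
The coefficients $a_1,a_2$ depend on $a$, $I$ and the parity of $\ell$. We do not evaluate them in closed form.

In the next two theorems, $\ell\to\infty$ with fixed parity.

**Theorem 2 (no further cancellation).** If $\varphi^{(\ell)}$ is trivial, then $N_\ell(\varphi)$ is almost surely constant. Otherwise $\liminf L^{-d}\operatorname{Var}N_\ell(\varphi)>0$.

So a nontrivial count has variance asymptotic to a positive multiple of $\ell^{d+1}$, of $\ell^2\log\ell$ (only if $d=2$), or of $\ell^d$.

**Theorem 3 (limit laws).** Let $\varphi^{(\ell)}$ be nontrivial.

1. If $d\ge3$, or if $(A,B(0))\ne(0,0)$, then $(N-\mathbb EN)/\sqrt{\operatorname{Var}N}$ converges in law to a standard Gaussian.
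2. If $d=2$ and $A=B(0)=0$, then for some $v_*>0$,
$$\frac{N-\mathbb EN}{L}\ \Longrightarrow\ \sqrt{v_*}\,Z+\sum_{j\ \mathrm{even}}\Gamma_j\big(\chi^2_{2j+1}-2j-1\big),\qquad\Gamma_j=\frac12\int_0^\pi B(\alpha)P_j(\cos\alpha)\,d\alpha .$$
Here $P_j$ is the Legendre polynomial, and the standard Gaussian $Z$ and the chi-square variables are independent. The limit is Gaussian if and only if $B\equiv0$.

**Theorem 4 (intervals and their complements).** Let $d=2$.

1. For every interval $I$ of positive length and every $a\in\{c,e,s\}$, we have $(A,B(0))\neq(0,0)$. Hence $\mathcal N_I^a$ always satisfies the central limit theorem.
2. There are $0<t_1<t_2<1$ such that the number of saddles with value outside $[t_1,t_2]$ has variance of order $\ell^2$ and a non-Gaussian limit law.

For intervals on $S^2$, the constants $a_0$ and $b_0$ recover those of [CMW] and [CW], and Theorem 3(1) contains the qualitative limit theorems of [CM1, CM2]. To my knowledge the following are new: the expansion beyond $O(\ell^2)$, the results for general weights on $S^d$ with $d\ge3$, the classification in Theorem 2, the non-Gaussian regime, and Theorem 4.

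Several ideas come from elsewhere. Divided differences are used near the diagonal as in work of Ancona–Letendre and Gass–Stecconi [GS]. Section 4 is an oscillatory version of the singular asymptotics lemma of [BS]. The first step of Section 5 is the spectral criterion of [G]. A fourth chaos converging to a quadratic form in Gaussians occurs for nodal lengths on the torus in [MPRW].

From now on the parity of $\ell$ is fixed, $\ell$ is large, $\varphi=\varphi^{(\ell)}$ and $\|\varphi\|_\infty\le1$. All estimates in Sections 2–4 are uniform in $\varphi$.

## 2. The covariance of two jets

Put $h=1/L$ and $\tau=\lambda h^2=1-\kappa^2h^2$. In an orthonormal frame at $x$, let
$$J_xg=(\lambda^{-1/2}\nabla g(x),\ \lambda^{-1}\nabla^2g(x))\in E .$$
On $\mathbb R^d$ we use the same notation with $\lambda=1$. Let $p_\Sigma$ denote the centred Gaussian density with covariance $\Sigma$.

Traverse a great circle with speed $\lambda^{-1/2}$ and parameter $s$. Use a parallel frame $e_1,\dots,e_d$ with $e_1$ tangent to the circle. Let $H$ be the Hessian component of $Jf$. Along the circle define $u=f$ and $v_j=\lambda^{-1/2}\partial_jf$ for $j\ge2$, and let $w$ be the traceless part of $(H_{ij})_{i,j\ge2}$. Since $\operatorname{tr}H=-f$, the jet has gradient component $(u',v)$ and
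$$H_{11}=u'',\qquad H_{1j}=v_j',\qquad (H_{ij})_{i,j\ge2}=w-\frac{u+u''}{d-1}\,\mathrm{Id}.\tag{2.1}$$
Thus the jet is the image of $(u,u',u'',v,v',w)$ under a linear isomorphism that *does not depend on $\ell$*.

Write $\mathbb Ef(x)f(y)=\mathcal G(x\cdot y)$, and let $x$ lie on the circle. For $j\ge2$ and a traceless symmetric form $S$ on $\operatorname{span}(e_2,\dots,e_d)$,
$$\mathbb E[\partial_jf(x)f(y)]=\mathcal G'(x\cdot y)\,y\cdot e_j,\qquad \mathbb E[\langle S,\nabla^2f(x)\rangle f(y)]=\mathcal G''(x\cdot y)\,y^TSy .$$
Differentiating in $y$ shows that $u$, the $v_j$ and the orthonormal coordinates of $w$ are independent stationary processes. Their covariances at lag $s$ are
$$\rho_0,\qquad\frac{\rho_1}d,\qquad\frac{2(1-d/\lambda)}{d(d+2)}\rho_2,\qquad\text{where }\rho_i=\frac{\mathcal G^{(i)}(\cos\theta)}{\mathcal G^{(i)}(1)},\quad\theta=\frac s{\sqrt\lambda}.\tag{2.2}$$

The function $\rho_i$ is a normalised Gegenbauer polynomial of degree $\ell-i$ and parameter $\kappa+i$. Degree and parameter sum to $L$ for every $i$. With $r=L\theta$, the Mehler–Dirichlet formula [DLMF, 18.10.1] therefore reads
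$$\rho_i=c_i\Big(\frac\theta{\sin\theta}\Big)^{2\kappa+2i-1}\int_{-1}^1e^{\mathrm irt}\Big[(1-t^2)\operatorname{sinc}\tfrac{\theta(1+t)}2\operatorname{sinc}\tfrac{\theta(1-t)}2\Big]^{\kappa+i-1}dt,\tag{2.3}$$
where $\operatorname{sinc}x=(\sin x)/x$ and $1/c_i=\int_{-1}^1(1-t^2)^{\kappa+i-1}dt$. The right side is a fixed smooth function of $(r,\theta)\in\mathbb R\times(-\pi,\pi)$, even in each variable.

Write the covariance of the jets at the two points as
$$\Sigma=\begin{pmatrix}C_h&R\\R^T&C_h\end{pmatrix}.$$
Formulas (2.1)–(2.3) define $\Sigma$ for all small real $h$. It is a smooth function of $(s,h)$, through $r=s/\sqrt\tau$ and $\theta=hr$. For large $r$ it is also a smooth function of $(r,\theta)$, through $h=\theta/r$. At $h=0$ it is the covariance for $F$, as one sees by integrating over the slices $\xi_1=t$ of $S^{d-1}$.

Call a smooth function on $\{r\ge r_0,\ |\theta|\le3\pi/4\}$ *expandable* if, for every $M$, it is a finite sum of terms
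$$r^{-\beta}e^{imr}c(\theta)\qquad(m\in\mathbb Z,\ c\text{ smooth and even})\tag{2.4}$$
plus a remainder whose partial derivatives of all orders are $O(r^{-M})$.

**Lemma 2.1.** For large $r_0$, the matrix $R$ is expandable, with $m=\pm1$ and $\beta\in\kappa+\mathbb Z_{\ge0}$ in every term. For $d=2$ and $z=z(e_1)$,
$$R=\Big(\frac{2\theta}{\pi r\sin\theta}\Big)^{1/2}\operatorname{Re}\big(e^{i(r-\pi/4)}\bar zz^T\big)+O(r^{-3/2}).\tag{2.5}$$
For all $d$ and all $\theta\in[0,\pi]$, we have $|R|\le C(1+L\sin\theta)^{-\kappa}$.

*Proof.* Apply the endpoint expansion of Fourier integrals [E, §2.8] to (2.3), and to its derivatives, which are integrals of the same type. This shows that $\rho_i$ is expandable with $m=\pm1$ and $\beta\in\kappa+i+\mathbb Z_{\ge0}$.

The entries of $R$ are obtained by applying $\partial_s=\tau^{-1/2}(\partial_r+\frac\theta r\partial_\theta)$ and multiplying by smooth even functions of $\theta/r$. These operations preserve the form of the expansion.

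Only $\rho_0$ contributes to the leading term, with all derivatives falling on $e^{\pm ir}$. For $d=2$ the leading term of $\rho_0$ is $(2\theta/(\pi r\sin\theta))^{1/2}\cos(r-\pi/4)$, which gives (2.5). The last bound follows from the expansion, the boundedness of $R$, and antipodal symmetry. ∎

**Lemma 2.2.** For each $s_0$ there is $h_0>0$ such that, for $0<s\le s_0$ and $|h|\le h_0$, the matrix $\Sigma(s,h)$ is positive definite and
$$|\partial_h^kp_{\Sigma(s,h)}|\le C_k\,p_{2\Sigma(s,0)}\qquad(k\ge0).$$

*Proof.* Replace the two jets by the Newton divided differences of $u$ at the nodes $0,0,0,s,s,s$, of $v$ at $0,0,s,s$, and of $w$ at $0,s$. By (2.1), this is an invertible linear change of variables independent of $h$. Divided differences are averages of derivatives (the Hermite–Genocchi formula), so the new covariance $\widetilde\Sigma(s,h)$ extends smoothly to $s=0$.

The matrix $\widetilde\Sigma(s,0)$ is positive definite for every $s\in[0,s_0]$. Indeed, a nontrivial combination of the divided differences of one process is given by a nonzero distribution with finite support. Its Fourier transform is a nonzero entire function. By (2.3), the spectral measures at $h=0$ have positive densities on $(-1,1)$, so the combination has positive variance.

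By compactness, $\frac12\widetilde\Sigma(s,0)\le\widetilde\Sigma(s,h)\le\frac32\widetilde\Sigma(s,0)$ for small $h$. Each $h$-derivative of $p_{\widetilde\Sigma}$ is $p_{\widetilde\Sigma}$ times a polynomial with bounded coefficients. This proves the inequality for $\widetilde\Sigma$. The inequality is invariant under linear changes of variables independent of $h$. ∎

In particular, for large $\ell$ the jets at any two points $x\ne\pm y$ are jointly nondegenerate. This hypothesis was left unverified in [CMW], which used an approximate Kac–Rice formula instead. We can use the exact one.

## 3. Kac–Rice formulas and chaos expansion

Let $\mathcal H$ be the space of spherical harmonics of degree $\ell$, and let $n=\dim\mathcal H$. Give $\mathcal H$ the inner product $\frac n{|S^d|}\int g_1g_2$. Then $f$ is a standard Gaussian vector of $\mathcal H$.

Let $\omega=\delta_0(dv)\,W(H)\,dH$, an $O(d)$-invariant signed measure on $E$. For a positive definite $C$, define the entire function
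$$\Psi_C(X)=\int p_C(Y-X)\,\omega(dY).$$
Write $\Psi_h=\Psi_{C_h}$, so that $\Psi_0=\Psi$. Let $N_D$ be the count restricted to a cap $D$, which may be the whole sphere.

We use the Kac–Rice formulas [AW, Theorems 6.2–6.4]. They are identities between measures in the Hessian marks, so they hold for Borel weights. The function $f$ is almost surely Morse, and for $g\in\mathcal H$,
$$\mathbb EN_D(f+g)=\lambda^{d/2}\int_D\Psi_h(J_xg)\,dx.\tag{3.1}$$
The weighted intensity of pairs $x\neq\pm y$ of critical points is $\lambda^dK$, where
$$K=\iint p_\Sigma(Y,Y')\,\omega(dY)\,\omega(dY').$$

**Near the diagonal.** In the range of Lemma 2.2,
$$|\partial_h^kK(s,h)|\le C_k\,s^{2-d}.\tag{3.2}$$
By that lemma it suffices to bound the unweighted two-point intensity for $\sqrt2F$, which equals that for $F$. The vector $\big(\nabla F(0),(\nabla F(se_1)-\nabla F(0))/s\big)$ is uniformly nondegenerate for $s\le s_0$, by the argument of Lemma 2.2. So the joint density of the two gradients is $O(s^{-d})$.

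The first column of each Hessian differs from $(\nabla F(se_1)-\nabla F(0))/s$ by a centred Gaussian vector of variance $O(s^2)$. Conditioning on both gradients being zero keeps this vector centred and does not increase its variance. Each determinant is therefore $O(s)$ in conditional $L^2$, which proves (3.2). In particular $N_D\in L^2$.

**Away from the diagonal.** As a function of the matrix $R$, the integral $K$ is bounded and holomorphic on a fixed complex neighbourhood of $0$, and it is smooth in $h$. Since $\partial p_\Sigma/\partial R_{ab}=\partial^2p_\Sigma/\partial Y_a\partial Y'_b$, its Taylor series is $\sum_qK_q$, where
$$K_q=\frac1{q!}\big\langle\Psi_h^{(q)},R^{\otimes q}\Psi_h^{(q)}\big\rangle,\qquad|K_q|\le c_*^{q+1}|R|^q.\tag{3.3}$$
We choose $c_*$ so that the series converges to $K$ when $c_*|R|\le\frac12$.

**Chaos.** Write $N_D=\sum_qN_D[q]$, where $N_D[q]=I_q(T_q^D)$ is a multiple Wiener integral and $T_q^D$ is a symmetric tensor. Since $\mathbb E\,I_q(T)(f+g)=T[g,\dots,g]$, formula (3.1) gives
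$$T_q^D[g_1,\dots,g_q]=\frac{\lambda^{d/2}}{q!}\int_D\Psi_h^{(q)}[J_xg_1,\dots,J_xg_q]\,dx,\qquad\mathbb E\,N_D[q]N_{D'}[q]=\lambda^d\iint_{D\times D'}K_q.\tag{3.4}$$
The same formulas hold for $F$ on Euclidean balls, with $g$ in its Cameron–Martin space.

For the whole sphere, $T_q=T_q^{S^d}$ is rotation invariant. As $\mathcal H$ is irreducible, $T_1=0$ and $T_2$ is scalar. Taking the trace of $T_2$ gives
$$N[2]=\frac{\lambda^{d/2}|S^d|A_h}{2n}(\|f\|^2-n),\qquad\operatorname{Var}N[2]=\frac{\lambda^d|S^d|^2A_h^2}{2n},\qquad A_h=\langle\Psi_h^{(2)},C_h\rangle.\tag{3.5}$$
Here $A_0=A$, because $C_0=\int z(\xi)\otimes z(-\xi)\,d\sigma$. Also $n$ equals $2L^{d-1}/(d-1)!$ times a polynomial in $h$ with constant term $1$. Hence $L^{-d-1}\operatorname{Var}N[2]$ is smooth in $h$, with value $a_0$ at $h=0$. If $A=0$, then $\operatorname{Var}N[2]=O(L^{d-1})$.

## 4. Proof of Theorem 1

Since $\varphi=\varphi^{(\ell)}$, antipodal critical points carry equal weights, and $K$ and all the $K_q$ are invariant under $\theta\mapsto\pi-\theta$. Choose a smooth even function $\chi$, supported in $|\theta|<3\pi/4$, with $\chi(\theta)+\chi(\pi-\theta)=1$ on $[0,\pi]$. Put $K_{\ge3}=K-K_0-K_1-K_2$. Then, exactly,
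$$\operatorname{Var}N=\operatorname{Var}N[2]+2\,\mathbb EN_\ell(\varphi^2)+2|S^d||S^{d-1}|\,\lambda^d\int_0^\pi K_{\ge3}\,\chi(\theta)\sin^{d-1}\theta\,d\theta.\tag{4.1}$$
The first term was treated in (3.5). The second, which counts the pairs $y=\pm x$, is $L^d$ times a smooth function of $h$ by (3.1).

Take $r_0$ so large that $c_*|R|\le\frac12$ for $r\ge r_0$. Let $\eta(r)$ be smooth, equal to $0$ for $r\le r_0$ and to $1$ for $r\ge2r_0$. We split the integral in (4.1) using $\eta$.

**The near part** is
$$\lambda^{d/2}\int_0^\infty\big(1-\eta(s/\sqrt\tau)\big)K_{\ge3}(s,h)\Big(\frac{\sin\theta}\theta\Big)^{d-1}s^{d-1}ds,\qquad\theta=\frac{hs}{\sqrt\tau}.$$
By (3.2), this is $L^d$ times a smooth function of $h$.

**The far part** is $L^d\int_0^\infty\eta(r)\Phi(r,hr)\,dr$, where
$$\Phi(r,\theta)=\chi(\theta)\,\tau^d\Big(\frac{\sin\theta}\theta\Big)^{d-1}r^{d-1}K_{\ge3}.$$
Each $K_q$ is expandable by Lemma 2.1. The difference $K-\sum_{q\le Q}K_q$ is smooth in $(h,R)$ and vanishes to order $Q+1$ in $R$. All $(r,\theta)$-derivatives of $R$ are $O(r^{-\kappa})$, so those of the difference are $O(r^{-(Q+1)\kappa})$. Thus $\Phi$ is expandable, with compactly supported coefficients $c(\theta)$.

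A term with $m=0$ can arise only from $K_q$ with $q\ge4$ even. Its exponent $\beta$ is therefore an integer, and $\beta\ge q\kappa-(d-1)\ge d-1$.

There are three kinds of contribution.

*Remainders.* Suppose all $\theta$-derivatives of $\mathcal E(r,\theta)$ are $O(r^{-M'})$. Since $\partial_h^k\mathcal E(r,hr)=r^k\partial_\theta^k\mathcal E$, the integral $\int_{r_0}^\infty\mathcal E(r,hr)\,dr$ is of class $C^{M'-2}$ near $h=0$.

*Terms (2.4) with $m\neq0$.* Integrate by parts $k$ times. Up to a constant, the amplitude becomes $(\partial_r+\frac\theta r\partial_\theta)^k(\eta\,r^{-\beta}c)$, whose $\theta$-derivatives are $O(r^{-\beta-k})$. For large $k$ this is a remainder.

*Terms (2.4) with $m=0$.* Up to a smooth function of $h$, the contribution is
$$\int_1^\infty r^{-\beta}c(hr)\,dr=h^{\beta-1}\int_h^\infty\theta^{-\beta}c(\theta)\,d\theta=\frac{c^{(\beta-1)}(0)}{(\beta-1)!}\,h^{\beta-1}\log\frac1h+(\text{smooth in }h).$$
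The last step is Taylor's formula for $c$. Since $c$ is even, the logarithm occurs only when $\beta-1$ is even.

Take $M'$ large and expand in $h$. This gives the stated expansion, with coefficients quadratic in $\varphi$.

The coefficient $b_0$ comes from $\beta=1$. This requires $d=2$, $q=4$, and the leading term (2.5) in all four factors of $R$. The nonoscillating part of that product has
$$c(0)=\frac1{4!}\Big(\frac2\pi\Big)^2\frac1{16}\binom42B(0)^2=\frac{B(0)^2}{16\pi^2}.$$
Multiplying by $2|S^2||S^1|=16\pi^2$ gives $b_0=B(0)^2$. ∎

The same proof applies to a single $K_q$ with $q\ge3$. It gives constants $v_q$ with
$$L^{-d}\operatorname{Var}N[q]=v_q+\mathbf 1_{\{d=2,\,q=4\}}B(0)^2\log L+o(1).\tag{4.2}$$
For $q\ge5$ we have $q\kappa>d$. Dominated convergence then gives $v_q=2|S^d|\int_{\mathbb R^d}K_q^F$, where $K_q^F$ is the kernel (3.3) for $F$.

## 5. Proof of Theorem 2

By Kac–Rice, the critical values almost surely avoid any given null set. So for a trivial weight, $N$ is $c$ times the Euler characteristic of $S^d$. The converse follows from (4.2) and the next proposition.

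**Proposition 5.1.** If $v_q=0$ for all $q\ge5$, then $\varphi$ is trivial.

*Proof.* We show that the weighted count must be constant on certain families of deterministic periodic waves, and then we test this on examples.

**Step 1: $k_q(\xi_1,\dots,\xi_q)=0$ whenever $q\ge5$ and $\sum\xi_i=0$.** We call such tuples resonant. The spectral representation of $F$ gives
$$q!\,K_q^F(x)=\int e^{ix\cdot(\xi_1+\dots+\xi_q)}\,|k_q|^2\,d\sigma^{\otimes q}.$$
This function is integrable with integral zero. So the image of $|k_q|^2\sigma^{\otimes q}$ under the sum map has a continuous density that vanishes at $0$.

At a noncollinear tuple the sum map is a submersion. If $k_q$ were nonzero at a noncollinear resonant tuple, the density at $0$ would be positive. A collinear resonant tuple is a limit of noncollinear ones, obtained by rotating one antipodal pair. This proves the claim.

**Step 2: removing the Gaussian smoothing.** For $\delta>0$, the heat equation reads
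$$\partial_\delta\Psi_{\delta C_0}=\tfrac12\int D^2\Psi_{\delta C_0}[z(\xi),z(-\xi)]\,d\sigma(\xi).$$
Fix a resonant tuple with $q\ge5$. Adding antipodal pairs preserves resonance, so all $\delta$-derivatives of $\Psi^{(q)}_{\delta C_0}[z(\xi_1),\dots,z(\xi_q)]$ vanish at $\delta=1$. This function is real analytic in $\delta>0$, so it vanishes identically.

Fix $2\le m\le d$. Choose unit vectors $\xi_1,\dots,\xi_d$ with $\xi_i\cdot\xi_j=-1/m$ for distinct $i,j\le m$, all other pairs being orthogonal. This Gram matrix is positive definite, and $|\xi_1+\dots+\xi_m|=1$. With $y_j=\xi_j\cdot x$, the periodic functions
$$g_{a,b}=\sum_{j=1}^da_j\cos y_j+b\cos(y_1+\dots+y_m)$$
therefore solve $\Delta g=-g$.

Let $\Pi_\delta(a,b)$ be the integral of $\Psi_{\delta C_0}(J_xg_{a,b})$ over a period cell. Expand $\Psi_{\delta C_0}$ in its Taylor series. Only resonant tuples survive the integration, so $\Pi_\delta$ is a polynomial of degree at most $4$.

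Call $(a,b)$ *good* if $g=g_{a,b}$ is Morse and its critical values are Lebesgue points of every $\varphi_k$. For good $(a,b)$,
$$\lim_{\delta\to0}\Pi_\delta(a,b)=\mathcal S(g):=\sum_{y\in\mathbb T^d:\ \nabla g(y)=0}\varphi_{\operatorname{ind}(y)}(g(y)).\tag{5.1}$$
To see this, note that the integrand is $p_{\delta\mathrm{Id}/d}(\nabla g)\,\mathbb EW(\nabla^2g+\sqrt\delta\,\nabla^2F(0))$. It tends to zero uniformly away from the critical points. Near a critical point of index $k$ and value $t$, substitute $\nabla g=\sqrt\delta\,v$. In the limit the Jacobian cancels the determinant in $W$, and the index is $k$ with probability tending to one. The argument of $\varphi_k$ is $t+\sqrt\delta F(0)+O(\delta|v|^2)$. The Lebesgue point property and dominated convergence give (5.1).

Consider the open cone $\mathcal U=\{\min_j a_j>m|b|\}$. At a critical point, $a_j\sin y_j=-b\sin(y_1+\dots+y_m)$ for $j\le m$. On $\mathcal U$, the inequality $|\sin\sum y_j|\le\sum|\sin y_j|$ forces all these sines to vanish. So the critical points are the points of $\{0,\pi\}^d$.

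Put $\epsilon_j=\cos y_j$. Such a point is nondegenerate, has index $k(\epsilon)=\#\{j:\epsilon_j=1\}$, and has value
$$l_\epsilon(a,b)=\epsilon\cdot a+b\,\epsilon_1\cdots\epsilon_m .$$
Hence almost every point of $\mathcal U$ is good.

The polynomials $\Pi_\delta$ have bounded degree and converge on a set of positive measure, so they converge everywhere to a polynomial. That polynomial is bounded by $2^d$ on an open cone, so it is constant. Therefore **$\mathcal S(g_{a,b})$ takes the same value at all good $(a,b)$.**

**Step 3: each $\varphi_k$ is constant.** Take $m=2$. The sum $\sum_\epsilon\varphi_{k(\epsilon)}\circ l_\epsilon$ is constant almost everywhere on $\mathcal U$. The linear forms $l_\epsilon$ are pairwise nonproportional, since $l_\epsilon$ and $l_{-\epsilon}$ have the same coefficient of $b$.

Fix $\epsilon$. For each $\epsilon'\neq\epsilon$, differentiate the sum, in the sense of distributions, along a vector that annihilates $l_{\epsilon'}$ but not $l_\epsilon$. We find that the derivative of $\varphi_{k(\epsilon)}$ of order $2^d-1$ vanishes on $l_\epsilon(\mathcal U)$.

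This set is $(-\infty,0)$ if $k(\epsilon)=0$, $(0,\infty)$ if $k(\epsilon)=d$, and $\mathbb R$ otherwise. A bounded polynomial on such a set is constant. Without changing $\omega$, we may thus assume $\varphi_k\equiv c_k$. Every Morse $g_{a,b}$ is now good.

**Step 4: the constants alternate.** The Morse polynomial of $g$ is $\sum X^{\operatorname{ind}(y)}$, summed over the critical points in $\mathbb T^d$. On $\mathcal U$ it equals $(1+X)^d$. Define a linear functional by $\Lambda(X^k)=c_k$. By Step 2, $\Lambda$ annihilates the difference between $(1+X)^d$ and the Morse polynomial of any Morse $g_{a,b}$.

Take $a_j=1$ and $b=-\beta$, with $\beta$ slightly larger than $1/m$. The last $d-m$ variables contribute a factor $(1+X)^{d-m}$, so consider only the first $m$.

At a critical point all the $\sin y_j$ are equal. Hence, for some $|\vartheta|<\pi/2$, some number $i$ of the $y_j$ equal $\pi-\vartheta$ and the others equal $\vartheta$. The remaining equation is
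$$\sin\vartheta=\beta\sin(n_i\vartheta),\qquad n_i=(-1)^i(m-2i).$$
We have $n_i=m$ exactly when $i=0$, or when $i=m$ and $m$ is odd. Otherwise $n_i=-m$ or $|n_i|\le m-2$.

If $n_i\ne m$, then $\sin(n_i\vartheta)/\sin\vartheta$ has maximum less than $m$ on $[-\pi/2,\pi/2]$, so $\vartheta=0$ is the only solution. The Hessian determinant there is $\pm(1-\beta n_i)$. It does not vanish as $\beta$ increases from $0$, so the index is the same as for $\beta=0$.

If $i=0$, there are exactly three solutions $0,\pm\vartheta_0$. This is because $\sin(m\vartheta)/\sin\vartheta$ has a unique, nondegenerate maximum $m$ at $0$ on $[-\pi/2,\pi/2]$. The Hessian is $-\cos\vartheta\,\mathrm{Id}+\beta\cos(m\vartheta)\mathbf 1\mathbf 1^T$, which is negative on $\mathbf 1^\perp$. Its eigenvalue along $\mathbf 1$ is the derivative of $\beta\sin m\vartheta-\sin\vartheta$. That derivative is positive at $0$ and negative at $\pm\vartheta_0$. So $X^m$ is replaced by $2X^m+X^{m-1}$.

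For odd $m$, the shift $y\mapsto y+\pi\mathbf 1$ changes the sign of the function. The case $i=m$ therefore adds a further $1+X$.

Consequently $\Lambda$ annihilates
$$(1+X)^{d-m+1}\big(X^{m-1}+\mathbf 1_{\{m\text{ odd}\}}\big),\qquad 2\le m\le d.$$
These polynomials vanish at $-1$ to the exact orders $d-1,\dots,1$. For $m=2$ the polynomial is $X(1+X)^{d-1}$, and using $-g$ in place of $g$ gives $(1+X)^{d-1}$. Their sum is $(1+X)^d$. So $\Lambda$ annihilates every multiple of $1+X$ of degree at most $d$. This says that $c_k+c_{k+1}=0$ for all $k<d$. ∎

## 6. Proof of Theorem 3

For a symmetric $q$-tensor $T$, let $\|T\|$ be its Hilbert–Schmidt norm. Let $\|T\|_{(i)}$ be its operator norm as a map $\mathcal H^{\otimes i}\to\mathcal H^{\otimes(q-i)}$. Its contractions satisfy $\|T\otimes_iT\|\le\|T\|\,\|T\|_{(i)}$. The theorems of Nualart–Peccati and Peccati–Tudor [NP, Theorems 5.2.7 and 6.2.3] therefore give the following criterion.

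**(FM)** Consider a sequence of vectors of multiple integrals of fixed orders $q\ge2$ whose covariance matrices converge. If every kernel satisfies $\|T\|_{(i)}\to0$ for $0<i<q$, then the vectors converge in law to a Gaussian vector with the limiting covariance.

**Lemma 6.1.** $\displaystyle\lim_{Q\to\infty}\limsup_{\ell\to\infty}L^{-d}\sum_{q>Q}\operatorname{Var}N[q]=0$.

*Proof.* Let $\mathsf P$ be the projection onto the chaoses of order greater than $Q\ge4$. Let $D_x$ be the cap of radius $\lambda^{-1/2}$ centred at $x$, with volume $|D|\asymp L^{-d}$. Since $N=|D|^{-1}\int N_{D_x}dx$,
$$\|\mathsf PN\|_2^2=|D|^{-2}\iint\mathbb E[\mathsf PN_{D_x}\,\mathsf PN_{D_y}]\,dx\,dy .$$
Fix a large $r_1$, independent of $Q$. If $y$ is at distance more than $r_1/L$ from $\pm x$, then (3.3), (3.4) and Lemma 2.1 bound the integrand by $C2^{-Q}(1+L\sin\theta)^{-5\kappa}$. Since $5\kappa>d$, these pairs contribute $O(2^{-Q}L^d)$.

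By Cauchy–Schwarz, the other pairs contribute $O(L^d\|\mathsf PN_D\|_2^2)$, where $D$ is any one of the caps. Now
$$\|\mathsf PN_D\|_2^2=\mathbb EN_D^2-\sum_{q\le Q}\mathbb EN_D[q]^2 .$$
By (3.1), (3.2) and (3.4), this converges to the same quantity for $F$ on the unit ball. That Euclidean count is in $L^2$, so the limit tends to zero as $Q\to\infty$. ∎

**Lemma 6.2.** A rotation invariant symmetric $q$-tensor satisfies $\|T\|_{(1)}=\|T\|_{(q-1)}=\|T\|/\sqrt n$. For $2\le i\le q-2$ we have $\|T_q\|_{(i)}=O(L)$, and this improves to $o(L)$ if $q\geq5$.

*Proof.* Regard $T$ as a map $\mathcal H\to\mathcal H^{\otimes(q-1)}$. By irreducibility $T^*T$ is scalar, which gives the first claim.

Next consider the map $U\mapsto(J_x^{\otimes i}U)_x$ from $\mathcal H^{\otimes i}$ to $L^2(S^d;E^{\otimes i})$. Composed with its adjoint, it has kernel $R(x,y)^{\otimes i}$. By Schur's test, its squared norm is at most $m_i=\int|R(x,y)|^idy$. Lemma 2.1 gives $m_2=O(L^{1-d})$, and $m_i=o(L^{1-d})$ for $i\ge3$. Finally, (3.4) and Cauchy–Schwarz give $\|T_q\|_{(i)}\le C_qL^d\sqrt{m_im_{q-i}}$. ∎

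### The Gaussian cases

If $A\neq0$, then $\operatorname{Var}N\sim\operatorname{Var}N[2]$. Formula (3.5) reduces the claim to the central limit theorem for $\chi_n^2$.

If $d=2$, $A=0$ and $B(0)\neq0$, then $\operatorname{Var}N\sim\operatorname{Var}N[4]\asymp L^2\log L$. By Lemma 6.2, (FM) applies to $N[4]/(L\sqrt{\log L})$.

If $d\ge3$ and $A=0$, then $L=o(L^{d/2})$. So (FM) applies to $(L^{-d/2}N[q])_{3\le q\le Q}$ for each $Q$. Lemma 6.1 lets us send $Q\to\infty$, and the limiting variance is positive by Proposition 5.1.

### The remaining case

Let $d=2$, $A=B(0)=0$ and $T=T_4$. Then $n=2L$, and $\|T\|=O(L)$ by (4.2).

The Clebsch–Gordan decomposition $\mathcal H\otimes\mathcal H=\bigoplus_{j=0}^{2\ell}V_j$ has no multiplicities. Here $\dim V_j=2j+1$, and the symmetric tensors correspond to even $j$. As an operator on $\mathcal H\otimes\mathcal H$, the tensor $T$ therefore acts on $V_j$ by a scalar $t_j$. These scalars vanish for odd $j$, and
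$$\sum_j(2j+1)t_j^2=\|T\|^2.\tag{6.1}$$

**Lemma 6.3.** For fixed $j$, $t_j/L\to\Gamma_j/6$.

*Proof.* We test $T$ on Gaussian beams. For an oriented orthonormal frame $(a,b,p)$ of $\mathbb R^3$, put $\zeta(x)=x\cdot(a+ib)$. Let $e_p=c_\ell\zeta^\ell$, normalised to be a unit vector of $\mathcal H\otimes\mathbb C$.

The tensor $e_p\otimes\bar e_p$ is invariant under rotations about $p$, so its components in the $V_j$ are zonal. Let $\beta_j$ be their squared norms. For $p\cdot p'=\cos\alpha$ we obtain
$$\sum_j\beta_jP_j(\cos\alpha)=|\langle e_p,e_{p'}\rangle|^2=\Big(\frac{1+\cos\alpha}2\Big)^{2\ell},$$
$$\mathcal T(\alpha):=T[e_p,\bar e_p,e_{p'},\bar e_{p'}]=\sum_jt_j\beta_jP_j(\cos\alpha).$$
The first identity gives $\frac{2\beta_j}{2j+1}=\int_{-1}^1(\frac{1+t}2)^{2\ell}P_j(t)\,dt\sim1/L$. The second then gives
$$(1+o(1))\frac{t_j}L=\int_0^\pi\mathcal T(\alpha)P_j(\cos\alpha)\sin\alpha\,d\alpha.\tag{6.2}$$

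Differentiating $e_p$, we have, uniformly in $x$,
$$J_xe_p=c_\ell\zeta^{\ell-2}\big[(\zeta\nabla\zeta,\ \nabla\zeta\,\nabla\zeta^T)+O(1/\ell)\big].$$
On the great circle $p^\perp$, the bracket tends to $\zeta^2z(\xi)$, where $\xi$ is the unit tangent. Also $nc_\ell^2|\zeta|^{2\ell-4}=2\delta_\ell(p\cdot x)$, where $\delta_\ell(t)\propto(1-t^2)^{\ell-2}$ is an approximate identity whose mass tends to $1$.

For $0<\alpha<\pi$, the circles $p^\perp$ and $p'^\perp$ cross twice, at angle $\alpha$. Since $4\lambda/n^2\to1$, formula (3.4) gives
$$\mathcal M(\alpha):=\int\delta_\ell(p\cdot x)\,\delta_\ell(p'\cdot x)\,dx\to\frac2{\sin\alpha},\qquad\mathcal T(\alpha)\to\frac{B(\alpha)}{12\sin\alpha},\qquad|\mathcal T|\le C\mathcal M .$$
Integrating over $p'$ shows that $\int_0^\pi\mathcal M\sin\alpha\,d\alpha\to2\pi$, which is the integral of the pointwise limit. So the generalised dominated convergence theorem applies to (6.2) and proves the lemma. ∎

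By (6.1) and Fatou's lemma, $\sum(2j+1)\Gamma_j^2<\infty$.

For even $j$, let $(U_{jm})_m$ be an orthonormal basis of $V_j$, viewed as symmetric operators on $\mathcal H$. By invariance $\sum_mU_{jm}^2=\frac{2j+1}n\mathrm{Id}$, so $\|U_{jm}\|_{\rm op}^2\le(2j+1)/n$. By (FM), any finite family of the variables $Z_{jm}=I_2(U_{jm})/\sqrt2$ converges to independent standard Gaussians.

Let $U\odot U$ be the symmetrisation of $U\otimes U$, and define the invariant tensor
$$S_J=3\sum_{j\le J,\ j\text{ even}}t_j\sum_mU_{jm}\odot U_{jm}.$$
For $\|U\|=1$, the product formula reads $I_4(U\odot U)=I_2(U)^2-2-4I_2(U^2)$, and $\|U^2\|\le\|U\|_{\rm op}$. Hence, for fixed $J$,
$$L^{-1}I_4(S_J)-\sum_{j\le J,\ j\text{ even}}\Gamma_j\sum_m(Z_{jm}^2-1)\to0\quad\text{in }L^2.\tag{6.3}$$

In coordinates, $3(U\odot U)_{abcd}=U_{ab}U_{cd}+U_{ac}U_{bd}+U_{ad}U_{bc}$. On $\mathcal H\otimes\mathcal H$, this is the projection onto $U$ plus an operator of norm at most $2\|U\|_{\rm op}^2$. Together with (6.1), this gives
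$$\|T-S_J\|_{(2)}\le\frac{\|T\|}{\sqrt{2J+1}}+O_J(1).\tag{6.4}$$

Within a fixed chaos, convergence in law implies convergence of moments, by hypercontractivity. So we can choose $J(\ell)\to\infty$ slowly enough that two things hold:

- the tensor $T'=T-S_{J(\ell)}$ satisfies $\|T'\|_{(2)}=o(L)$, by (6.4);
- for each fixed $J$, $\ L^{-2}\|I_4(S_{J(\ell)}-S_J)\|_2^2\to2\sum_{j>J}(2j+1)\Gamma_j^2$, by (6.3).

In particular $\|T'\|=O(L)$, and Lemma 6.2 gives $\|T'\|_{(1)}=\|T'\|_{(3)}=o(L)$.

Pass to a subsequence along which $L^{-2}\operatorname{Var}I_4(T')$ has a limit $v'$. The variables
$$Z_{jm}\ \ (j\le J),\qquad L^{-1}I_4(T'),\qquad L^{-1}N[q]\ \ (3\le q\le Q,\ q\neq4)$$
are pairwise orthogonal. By (FM), they converge jointly to independent Gaussians.

Now let $J,Q\to\infty$, using (6.3) and Lemma 6.1. We obtain the stated limit law, with
$$v_*=v_3+v'+\sum_{q\ge5}v_q .$$
Convergence of the second moment of $L^{-1}N[4]$ gives $v'=v_4-2\sum(2j+1)\Gamma_j^2$. So the limit does not depend on the subsequence. Proposition 5.1 gives $v_*>0$.

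The fourth cumulant of the limit is $48\sum(2j+1)\Gamma_j^4$. For odd $j$, $\Gamma_j=0$ by the symmetry of $B$. By the Weierstrass theorem, all the $\Gamma_j$ vanish exactly when $B\equiv0$. ∎

## 7. Explicit constants on $S^2$ and proof of Theorem 4

### The constants

For $(v,M)\in E$, put $u=-\operatorname{tr}M$ and $y=2|M^\circ|^2$, where $M^\circ$ is the traceless part of $M$. Then $\det M=(u^2-y)/4$. For $M=\nabla^2F(0)$, these two quantities are a standard Gaussian $Z$ and an independent standard exponential $Y$.

The generating functions of the Hermite polynomials $\mathrm{He}_i$ and the Laguerre polynomials $\mathrm L_j$ give
$$\Psi=e^{-|v|^2}\sum_{i,j}c_{ij}\frac{u^i(-y)^j}{i!\,j!},\qquad c_{ij}=\frac1{4\pi}\mathbb E\big[|Z^2-Y|\,\varphi_{\rm ind}(Z)\,\mathrm{He}_i(Z)\,\mathrm L_j(Y)\big].$$
On $z(\xi)$ the form $u$ equals $1$. On the pair $(z(\xi),z(\xi'))$, the bilinear forms associated with $y$ and $|v|^2$ equal $\cos2\alpha$ and $-\cos\alpha$. Polarising the quadratic and quartic parts of $\Psi$ gives
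$$\begin{aligned}A&=c_{20}-2c_{01}-2c_{00},\\B(0)&=c_{40}-12c_{21}+12c_{02}-4c_{20}+8c_{01}+12c_{00},\\B(\alpha)&=B(0)+(16c_{21}-8c_{00})\sin^2\alpha-8c_{02}\sin^22\alpha .\end{aligned}\tag{7.1}$$

Put $x=t^2$, and let $\gamma(t)$ be the standard normal density. For $j=0,1,2$,
$$\mathbb E[(Y-x)_+\mathrm L_j(Y)]=e^{-x}\big(1,\,-1-x,\,\tfrac12x^2\big),\qquad\mathbb E[(x-Y)\mathrm L_j(Y)]=(x-1,\,1,\,0).$$
The first triple belongs to saddles, and the sum of the two triples belongs to extrema. For $\mathcal N_I^s$ this yields
$$4\pi A=\int_I(3x-1)e^{-x}\gamma\,dt,\qquad4\pi B(0)=\int_I(19x^2-18x-1)e^{-x}\gamma\,dt .$$
For $\mathcal N^e_I$ one adds $\int_I(x^2-4x+1)\gamma\,dt$ and $\int_I(x^3-11x^2+17x+1)\gamma\,dt$ respectively. For $\mathcal N_I^c$ one sums the two cases.

Thus $a_0=4\pi^2A^2$ is the constant $\nu^a(I)$ of [CMW]. For $\mathcal N^c_{\mathbb R}$ we get $B(0)=-1/(3\sqrt3\,\pi)$, in agreement with [CW].

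Define $P$, $\widetilde P$ and $\iota$ by the following table.

| $a$ | $P(x)$ | $\widetilde P(x)$ | $\iota$ |
|---|---|---|---|
| $s$ | $e^{-x}$ | $\frac13(19x+1)e^{-x}$ | $1$ |
| $e$ | $x-1+e^{-x}$ | $x^2-6x-1+\frac13(19x+1)e^{-x}$ | $1$ |
| $c$ | $x-1+2e^{-x}$ | $x^2-6x-1+\frac23(19x+1)e^{-x}$ | $2$ |

Note that $P(x)>0$ for $x>0$. Put $G(t)=tP(t^2)\gamma(t)$ and $Q=\widetilde P/P$. For an interval $I$ with endpoints $t_1<t_2$, integration gives
$$4\pi A=G(t_1)-G(t_2),\qquad4\pi B(0)=-\Big[t\widetilde P(t^2)\gamma(t)\Big]_{t_1}^{t_2}-\frac{2\iota}3\int_Ie^{-t^2}\gamma\,dt.\tag{7.2}$$

### Proof of Theorem 4(1)

We show that $A=0$ implies $B(0)<0$. If $G(t_1)=G(t_2)=0$, the endpoints lie in $\{0,\pm\infty\}$, and the claim is immediate from (7.2).

Otherwise, by symmetry, we may assume $0<t_1<t_2<\infty$. Put $x_i=t_i^2$. Since $t\widetilde P(t^2)\gamma(t)=G(t)Q(t^2)$, it suffices to show that $Q(x_1)\le Q(x_2)$.

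*Saddles.* Here $Q=(19x+1)/3$ is increasing.

*Extrema.* Here
$$Q=x-5-\frac{2}{3P}-\frac{16}3\cdot\frac{\int_0^xse^{-s}ds}{\int_0^x(1-e^{-s})\,ds}.$$
This is increasing, because $P$ increases and the ratio $s/(e^s-1)$ of the two integrands decreases.

*All critical points.* Here $Q$ is not monotone. We use four facts.

(a) $G'(t)$ has the sign of $-k(t^2)$, where $k(x)=(x^2-4x+1)e^x+6x-2$ and $k''=(x^2-5)e^x$. We have $k(\frac12)=-0.236\ldots$ and $k'(\frac12)=-0.182\ldots$, so concavity gives $k<0$ on $[0,\sqrt5]$. Beyond $\sqrt5$ the function $k$ is convex, and $k(3.5)<0<k(4)$. Hence $G$ is unimodal on $(0,\infty)$, and $x_1<4$, $x_2>3.5$.

(b) We have $Q=x-5+\big(\frac{32}3(1+x)e^{-x}-6\big)/P$. For $x>1$ this exceeds the increasing function $x-5-6/(x-1)$.

(c) The function $E_c=e^x(\widetilde P-cP)$ has the sign of $Q-c$. It satisfies $E_c(0)=-c-\frac13$ and $E_c''=(x^2-(2+c)x-11-c)e^x$. For $-11<c<-\frac13$, it is thus positive at $0$, and concave and then convex on $[0,\infty)$. So $\{Q\le c\}$ is an interval for such $c$. Since $Q(1)=-1.48\ldots$ and $Q(4)=-2.65\ldots$, we have $Q\le-1$ on $[1,4]$.

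(d) $E_1$ is concave on $[0,1]$, with $E_1(\frac38)=-0.198\ldots$ and $E_1'(\frac38)=-0.041\ldots$. So $Q<1$ on $[0,1]$.

At $x=1,\,2,\,5.5,\,7$, the values of $\sqrt{2\pi}\,G(\sqrt x)$ are $0.446\ldots$, $0.661\ldots$, $0.675\ldots$, $0.479\ldots$. Using $G(t_1)=G(t_2)$ and unimodality, we have three cases.

- If $x_2\ge7$, then $Q(x_2)>1>Q(x_1)$.
- If $5.5\le x_2<7$, then $x_1>1$, so $Q(x_2)>-1\ge Q(x_1)$.
- If $3.5<x_2<5.5$, then $x_1>2$, so $Q(x_1)\le-1$. We may assume that $c:=Q(x_2)<-1$. By (b), $c>-3.9>Q(2)=-4.31\ldots$. The interval $\{Q\le c\}$ contains $2$ and $x_2$, so it contains $x_1$. ∎

### Proof of Theorem 4(2)

For saddles, $G(t)=te^{-3t^2/2}/\sqrt{2\pi}$. Given $t_2\in(3^{-1/2},1]$, let $t_1\in(0,3^{-1/2})$ solve $G(t_1)=G(t_2)$, and put $I=\mathbb R\setminus[t_1,t_2]$. Subtracting (7.2) for $[t_1,t_2]$ from (7.2) for $\mathbb R$ gives $A=0$ and
$$4\pi\sqrt{2\pi}\,B(0)=\frac{19}3\,t_2e^{-3t_2^2/2}\,(t_2^2-t_1^2)-\frac23\int_Ie^{-3t^2/2}dt .$$
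This is negative as $t_2\downarrow3^{-1/2}$. At $t_2=1$ we have $t_1<\frac12$, so it exceeds
$$\tfrac{19}4e^{-3/2}-\tfrac23\sqrt{2\pi/3}>1.05-0.97>0 .$$
Hence $B(0)=0$ for some $t_2<1$. For this set,
$$c_{02}=\frac1{8\pi}\int_It^4e^{-t^2}\gamma\,dt>0,$$
so $B\not\equiv0$ by (7.1). Theorems 1 and 2 show that the variance has order $\ell^2$. Theorem 3(2) gives a non-Gaussian limit along each parity of $\ell$. ∎
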